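\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,esint,enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hex}{\mathfrak{h}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\defeq}{\triangleq}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Vortex lattices and the magnetic Cheeger problem]{The triangular vortex lattice and the magnetic Cheeger problem in the plane}
\author{Claude}
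\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a constant planar magnetic field $b>0$, the least $L^1$ norm of the covariant gradient of a unimodular function is $\hex\sqrt b$ per unit area, where $\hex=0.94549\ldots$ is the value given by the triangular vortex lattice. Vortices of all degrees and both signs are allowed, and on every smooth bounded set the error is at most $\pi/2$ times the perimeter. We show that the magnetic Cheeger constant of the plane lies between $0.9428\sqrt b$ and $0.9455\sqrt b$, and deduce an explicit lower bound for the magnetic $p$-Laplacian when $1\le p<2$. For non-constant fields $b\le B\le\beta$, we find the exact order of the best lower bound in this range of $p$; it degenerates as $\beta/b\to\infty$. This answers questions of Krej\v{c}i\v{r}\'ik and Sannipoli.
\end{abstract}

\maketitle

\section{Introduction}

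Given $p\in[1,+\infty)$ and a \emph{magnetic potential} $A\in C^\infty(\R^2,\R^2)$, the \emph{ground state energy of the magnetic $p$-Laplacian} is
\begin{equation*}
 \lambda_p(A)\defeq\inf\Bigl\{\int_{\R^2}|\nabla_Au|^p \,;\, u\in C_c^\infty(\R^2,\Cset),\ \int_{\R^2}|u|^p=1\Bigr\},
 \qquad \nabla_Au\defeq\nabla u+iAu .
\end{equation*}
By gauge invariance it depends only on the \emph{magnetic field} $B=\curl A=\partial_1A_2-\partial_2A_1$. For $p=2$ it is the least energy of a charged quantum particle. It is classical that $\lambda_2(A)\ge b$ whenever $B\ge b>0$, with equality for the constant field $B\equiv b$ (see, e.g., \cite{AHS}).

Krej\v{c}i\v{r}\'ik and Sannipoli \cite{KS} have recently proved that if $B\equiv b$, then
\begin{equation}\label{eq_KS}
 (2b/p)^{p/2}\le\lambda_p(A)\le\Gamma(1+p/2)\,(2b/p)^{p/2},
\end{equation}
where the lower bound holds for $p\ge2$ and the upper bound for $p\ge1$. Among their open problems \cite[\S5]{KS}, they ask for a constant in the lower bound when $1\le p<2$, for its extension to non-constant fields, and for a magnetic counterpart of Cheeger's problem at $p=1$. The mere positivity of $\lambda_p(A)$ for a constant field is accessible by known techniques, such as the closed-loop argument that Nguyen and Van Schaftingen use for a fractional Poincar\'e inequality \cite[\S5]{NVS}; see also \cite{BenAli} for magnetic Fefferman--Phong inequalities in $L^p$. Such arguments do not identify the constants. The difficulty is that for $p<2$ a \emph{vortex} $x/|x|$ has locally finite energy, so that the field can be screened by vortices without any change of the modulus.

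\medskip

A geometric quantity adapted to the case $p=1$ was introduced on closed manifolds by Lange, Liu, Peyerimhoff and Post \cite{LLPP}. We call a set $E\subset\R^2$ \emph{regular} if it is nonempty, open, bounded and of class $C^\infty$, and we write $|E|$ for its area and $P(E)$ for its perimeter. The \emph{frustration index} of $E$ and the \emph{magnetic Cheeger constant} of the plane are
\begin{equation*}
 \iota_A(E)\defeq\inf_{\tau\in C^\infty(E,\Sset^1)}\int_E|\nabla_A\tau|
 \qquad\text{and}\qquad
 h(A)\defeq\inf_{E\text{ regular}}\frac{\iota_A(E)+P(E)}{|E|},
\end{equation*}
where $\Sset^1\subset\Cset$ is the unit circle. Since $E$ may have many small holes around which $\tau$ winds, the second infimum involves all configurations of vortices. The Cheeger constant has been computed for the circle \cite{ELMP}, and frustration indices have been computed in two examples of dimension two \cite{CGHP}. We are not aware of any such computation in which the number, the degrees and the positions of the vortices are free.

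\medskip

Let $Q$ be a regular hexagon of area $2\pi$ centred at the origin, and set
\begin{equation*}
 \hex\defeq\frac1{2\pi}\int_Q|x|\dif x=\Bigl(\frac{4\pi}{3\sqrt3}\Bigr)^{1/2}\Bigl(\frac13+\frac{\ln3}4\Bigr)=0.94549\ldots
\end{equation*}
We first solve the frustration problem with free vortices.

\begin{theorem}\label{thm_hex}
If $B\equiv b>0$, then for every regular set $E\subset\R^2$,
\begin{equation}\label{eq_hex}
 \hex\sqrt b\,|E|-\frac\pi2P(E)\le\inf_{\tau\in W^{1,1}(E,\Sset^1)}\int_E|\nabla_A\tau|\le\hex\sqrt b\,|E| .
\end{equation}
\end{theorem}

The upper bound is obtained by placing simple vortices on a triangular lattice with one flux quantum per cell. Theorem~\ref{thm_hex} thus says that the Abrikosov lattice \cite{Abrikosov} minimizes the $L^1$ energy per unit area. The corresponding quadratic problem reduces to a Coulomb interaction between points \cite{SandierSerfaty}, for which we refer to the recent work \cite{MuratovSimon}. Our energy is not a pair interaction, and it leads instead to a transport problem. For transport onto \emph{positive} point masses, the optimality of the triangular lattice goes back to L.~Fejes T\'oth \cite{FejesToth}; see also \cite{BPT}. The new point is that masses of both signs have to be admitted.

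For the Cheeger constant, where the perimeter has the coefficient $1$, we obtain

\begin{theorem}\label{thm_cheeger}
If $B\equiv b>0$, then
\begin{equation*}
 \frac{2\sqrt2}3\sqrt b\le h(A)<\hex\sqrt b .
\end{equation*}
\end{theorem}

Since $2\sqrt2/3=0.94280\ldots$, the two bounds differ by less than $0.3\%$. The second inequality is strict because it pays to open each vortex into a short slit. In particular, $\pi/2$ cannot be replaced by $1$ in \eqref{eq_hex}. We do not determine the exact value of $h(A)$.

Through the coarea formula, Theorem~\ref{thm_cheeger} gives an explicit constant in the range left open in \eqref{eq_KS}. We do not claim that this constant is optimal.

\begin{corollary}\label{cor_p}
If $B\equiv b>0$ and $1\le p<+\infty$, then
\begin{equation*}
 \lambda_p(A)\ge\Bigl(\frac{8b}{9(1+p^2)}\Bigr)^{p/2}.
\end{equation*}
Moreover, $\frac23\sqrt b\le\lambda_1(A)\le h(A)<\hex\sqrt b$.
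\end{corollary}

For comparison, \eqref{eq_KS} gives $\lambda_1(A)\le1.2533\ldots\sqrt b$.

When the field is not constant, the answer changes at $p=2$.

\begin{theorem}\label{thm_pinched}
Let $0<b\le\beta<+\infty$.
\begin{enumerate}[(i)]
\item If $p\ge2$ and $B\ge b$, then $\lambda_p(A)\ge(2b/p)^{p/2}$.
\item If $1\le p<2$, there is a constant $C_p\ge1$ depending only on $p$ such that
\begin{equation*}
 \frac{b^{p/2}}{C_p}\Bigl(\frac b\beta\Bigr)^{\frac{p(2-p)}{2(2+p)}}
 \le\inf\bigl\{\lambda_p(A)\,;\,b\le\curl A\le\beta\bigr\}
 \le C_p\,b^{p/2}\Bigl(\frac b\beta\Bigr)^{\frac{p(2-p)}{2(2+p)}} .
\end{equation*}
\end{enumerate}
\end{theorem}

Assertion (i) follows from the argument of \cite{KS} and is included for comparison. Assertion (ii) shows that for $p<2$ there is no positive lower bound in terms of $\inf B$ alone. The same threshold appears in dual form in the work of Forn\ae ss and Sibony on $\bar\partial$ with subharmonic weights \cite{FS}.

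\medskip

Let us outline the proofs. The upper bounds come from explicit periodic configurations (Section~\ref{sec_lattice}). For the lower bounds, the Stokes formula shows that $\int|\nabla_A\tau|$ dominates the cost of transporting the magnetic flux onto the vortices, as in the theory of minimal connections \cite{BCL}. In an optimal configuration, a negative vortex never sends more than half a flux quantum to a given positive vortex. It can therefore be exchanged for a link between two positive vortices, at the price $\pi$ per unit length (Section~\ref{sec_negative}). This price exceeds the square of the circumradius of $Q$, which is what allows us to apply the theorem of Fejes T\'oth (Section~\ref{sec_hex}). For Theorem~\ref{thm_cheeger} we collapse the holes of $E$ to points and combine the same exchange with a Steiner-type inequality (Section~\ref{sec_cheeger}). Theorem~\ref{thm_pinched} relies on the selection of an annulus in which the flux is not quantized (Section~\ref{sec_pinched}).

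\section{Construction of vortex lattices}\label{sec_lattice}

This section provides the upper bounds in Theorems~\ref{thm_hex} and~\ref{thm_cheeger}. By the dilation $x\mapsto\sqrt b\,x$, we assume from now on that $b=1$, and until the end of Section~\ref{sec_cheeger} that $B\equiv1$.

The \emph{current} of a smooth $\Sset^1$-valued map $\tau$ is the real vector field
\begin{equation*}
 j\defeq-i\bar\tau\,\nabla_A\tau=-i\bar\tau\,\nabla\tau+A .
\end{equation*}
It satisfies $|j|=|\nabla_A\tau|$ and $\curl j=B$. Conversely, a smooth vector field $j$ on an open set is a current as soon as the circulation of $j-A$ along every closed curve belongs to $2\pi\Z$. We write $D(x,r)$ for open discs and $x\wedge y=x_1y_2-x_2y_1$.

We place $Q$ with two vertices on the first axis. Let $\Lambda$ be the triangular lattice whose Voronoi cell is $Q$. For $0\le\ell<1$, the segment $I_\ell\defeq[-\ell e_1,\ell e_1]$ lies in the interior of $Q$. We set
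\begin{equation*}
 M(\ell)\defeq\fint_Q\min\bigl\{|x-\ell e_1|,|x+\ell e_1|\bigr\}\dif x,
\end{equation*}
so that $M(0)=\hex$.

\begin{proposition}\label{prop_lattice}
For every $\ell\in[0,1)$ and $\varepsilon>0$, there is a $\Lambda$-periodic field $j\in L^1_{\mathrm{loc}}(\R^2,\R^2)$ such that
\begin{equation*}
 \curl j=1-\pi\sum_{z\in\Lambda}(\delta_{z+\ell e_1}+\delta_{z-\ell e_1})
 \qquad\text{and}\qquad
 \fint_Q|j|\le M(\ell)+\varepsilon .
\end{equation*}
For every $\xi\in\R^2$, the field $j(\cdot-\xi)$ is the current of a map in $C^\infty(\R^2\setminus(\xi+\Lambda+I_\ell),\Sset^1)$.
\end{proposition}

The field is assembled from the following radial pieces.

\begin{lemma}\label{lem_radial}
Let $f\in C_c^\infty(\R^2)$ be nonnegative and let $z\in\R^2$. In polar coordinates $(r,\theta)$ centred at $z$, define
\begin{equation*}
 j_{f,z}\defeq-\frac1r\Bigl(\int_r^\infty f(z+se_r)\,s\dif s\Bigr)e_\theta .
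\end{equation*}
Then $j_{f,z}$ has compact support, is smooth outside $z$, and satisfies
\begin{equation*}
 \curl j_{f,z}=f-\Bigl(\int_{\R^2}f\Bigr)\delta_z
 \qquad\text{and}\qquad
 \int_{\R^2}|j_{f,z}|=\int_{\R^2}f(x)\,|x-z|\dif x .
\end{equation*}
\end{lemma}

\begin{proof}
The first two properties are clear. For $\varphi\in C_c^\infty(\R^2)$, Fubini's theorem gives
\begin{equation*}
 -\int_{\R^2}\nabla\varphi\wedge j_{f,z}
 =\int_0^{2\pi}\!\!\int_0^\infty\partial_r\varphi\int_r^\infty f(z+se_r)\,s\dif s\dif r\dif\theta
 =\int_{\R^2}f\,\bigl(\varphi-\varphi(z)\bigr).
\end{equation*}
The same computation with $\partial_r\varphi$ replaced by $1$ gives the $L^1$ norm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_lattice}]
Let $f_\pm$ be the convolution of the indicator function of $Q\cap\{\pm x_1>0\}$ with a nonnegative mollifier supported in $D(0,\varepsilon)$. Then $\int f_\pm=\pi$, and the $\Lambda$-translates of $f_++f_-$ add up to $1$. Define
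\begin{equation*}
 j\defeq\sum_{z\in\Lambda}\bigl(j_{f_+,\ell e_1}+j_{f_-,-\ell e_1}\bigr)(\cdot-z).
\end{equation*}
Lemma~\ref{lem_radial} gives the formula for $\curl j$ and the bound $\int_Q|j|\le2\pi(M(\ell)+\varepsilon)$. Outside the segments $\xi+z+I_\ell$, the field $j(\cdot-\xi)-A$ is smooth and curl-free, and its circulation around each segment is $-2\pi$. Hence $j(\cdot-\xi)$ is a current.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_hex}]
Take $\ell=0$. The maps of Proposition~\ref{prop_lattice} are bounded and have isolated singularities and locally integrable gradients, so they belong to $W^{1,1}(E,\Sset^1)$. The average of $\int_E|j(\cdot-\xi)|$ over $\xi\in Q$ is at most $(\hex+\varepsilon)|E|$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm_cheeger}]
Consider the union of the $n$ cells $z+Q$ contained in a large disc. Round its corners, and remove from its interior a thin closed ellipse around each segment $z+I_\ell$. We obtain a regular set $E$ with
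\begin{gather*}
 \iota_A(E)\le2\pi n\bigl(M(\ell)+\varepsilon\bigr)+O(\sqrt n),\qquad
 P(E)\le n(4\ell+\varepsilon)+O(\sqrt n),\\
 |E|\ge n(2\pi-\varepsilon)-O(\sqrt n).
\end{gather*}
Therefore $h(A)\le M(\ell)+2\ell/\pi$. The right-hand side equals $\hex$ at $\ell=0$. By dominated convergence, its right derivative there is $\frac1{2\pi}\bigl(4-\int_Q|x_1|/|x|\dif x\bigr)$. The square of the inradius of $Q$ is $\pi/\sqrt3$, and the normals to its sides have angles $\theta_k=\pi/6+k\pi/3$. Thus
\begin{equation*}
 \int_Q\frac{|x_1|}{|x|}\dif x
 =\frac\pi{2\sqrt3}\sum_{k=0}^5\int_{-\pi/6}^{\pi/6}\frac{|\cos(\theta_k+\theta)|}{\cos^2\theta}\dif\theta
 =\pi\Bigl(\ln3+\frac43-\frac2{\sqrt3}\Bigr)=4.012\ldots
\end{equation*}
The derivative is negative, and so $h(A)<\hex$.
\end{proof}

\section{Elimination of negative vortices}\label{sec_negative}

The lower bounds of Theorems~\ref{thm_hex} and~\ref{thm_cheeger} both rest on the next proposition. By a \emph{forest} on a finite set $S$ we mean the set of edges of a graph without cycles whose vertex set is $S$.

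\begin{proposition}\label{prop_negative}
Let $(X,d)$ be a compact metric space, let $\mu$ be a nonzero finite positive Borel measure on $X$, let $V\subset X$ be finite and let $W\ge0$. Assume that there are integers $(n_v)_{v\in V}$ such that
\begin{equation}\label{eq_dual}
 \int_X\zeta\dif\mu-2\pi\sum_{v\in V}n_v\zeta(v)\le W
 \qquad\text{for every $1$-Lipschitz function $\zeta:X\to\R$.}
\end{equation}
Then for every $c:V\to\R$ there are a nonempty set $S\subset V$, positive integers $(\nu_v)_{v\in S}$ and a forest $F$ on $S$ such that
\begin{equation}\label{eq_count}
 \sum_{v\in S}\nu_v-\#F=\frac{\mu(X)}{2\pi}
\end{equation}
and
\begin{equation}\label{eq_forest}
 W\ge\int_X\min_{v\in S}\bigl(c(v)+d(\cdot,v)\bigr)\dif\mu
 -2\pi\sum_{v\in S}\nu_vc(v)
 +\pi\sum_{\{v,w\}\in F}\bigl(d(v,w)+c(v)+c(w)\bigr).
\end{equation}
\end{proposition}

We first describe the optimal choice of the integers.

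\begin{lemma}\label{lem_plan}
Under the assumption \eqref{eq_dual}, there are disjoint sets $S,Y\subset V$, positive integers $(\nu_v)_{v\in S\cup Y}$, nonnegative measures $(\mu_v)_{v\in S}$ and numbers $q_{yv}\in[0,\pi]$, for $y\in Y$ and $v\in S$, such that
\begin{gather}
 \sum_{v\in S}\mu_v=\mu,\qquad
 \sum_{v\in S}q_{yv}=2\pi\nu_y,\qquad
 \mu_v(X)+\sum_{y\in Y}q_{yv}=2\pi\nu_v,\label{eq_plan}\\
 \sum_{v\in S}\int_Xd(\cdot,v)\dif\mu_v+\sum_{y\in Y,\,v\in S}q_{yv}\,d(y,v)\le W,\label{eq_cost}
\end{gather}
and such that the pairs $\{y,v\}$ with $q_{yv}>0$ form a forest on $S\cup Y$.
\end{lemma}

\begin{proof}
For $n\in\Z^V$, let $\mathcal W(n)$ be the supremum over $\zeta$ of the left-hand side of \eqref{eq_dual}. Testing with constants shows that $\mathcal W(n)$ is finite only if $2\pi\sum_vn_v=\mu(X)$. Testing with $\pm(\delta-d(\cdot,v))_+$, for a small fixed $\delta>0$, shows that $\mathcal W(n)\to+\infty$ as $|n|\to\infty$. We may thus replace $n$ by a minimizer of $\mathcal W$, and still have $\mathcal W(n)\le W$. Set $S=\{v\,;\,n_v>0\}$, $Y=\{v\,;\,n_v<0\}$ and $\nu_v=|n_v|$.

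By the Kantorovich--Rubinstein theorem \cite[Chapter~1]{Villani}, $\mathcal W(n)$ is the least cost of transporting $\mu+2\pi\sum_Y\nu_y\delta_y$ onto $2\pi\sum_S\nu_v\delta_v$. In other words, it is the minimum of the left-hand side of \eqref{eq_cost} over all $\mu_v\ge0$ and $q_{yv}\ge0$ satisfying \eqref{eq_plan}. We choose a minimizer with as few nonzero $q_{yv}$ as possible.

Suppose that the pairs with $q_{yv}>0$ contain a cycle, which necessarily has even length. Adding alternately $t$ and $-t$ along it preserves \eqref{eq_plan}. The cost is affine in $t$ and minimal at $t=0$, so it is constant. Increasing $t$ until some $q_{yv}$ vanishes contradicts our choice.

Suppose next that $q_{y_0v_0}>\pi$. By \eqref{eq_plan},
\begin{equation*}
 \int_X\zeta\dif\mu-2\pi\sum_{v\in V}n_v\zeta(v)
 =\sum_{v\in S}\int_X\bigl(\zeta-\zeta(v)\bigr)\dif\mu_v+\sum_{y\in Y,\,v\in S}q_{yv}\bigl(\zeta(y)-\zeta(v)\bigr).
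\end{equation*}
Let $n'$ be obtained from $n$ by adding $1$ at $y_0$ and subtracting $1$ at $v_0$. The same identity holds for $n'$ with $q_{y_0v_0}$ replaced by $q_{y_0v_0}-2\pi$. Hence
\begin{equation*}
 \mathcal W(n')\le\mathcal W(n)+\bigl(|q_{y_0v_0}-2\pi|-q_{y_0v_0}\bigr)\,d(y_0,v_0)<\mathcal W(n),
\end{equation*}
which contradicts the minimality of $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_negative}]
We use the objects of Lemma~\ref{lem_plan} and denote its forest by $G$. The set $S$ is nonempty because $\mu\neq0$. Fix $y\in Y$. Since $q_{yv}\le\pi$ and $\sum_vq_{yv}=2\pi\nu_y$, the vertex $y$ has at least $2\nu_y$ neighbours in $G$. List them as $v_1,v_2,\dotsc$ so that $d(y,v_k)+c(v_k)$ is nondecreasing. Under these two constraints, the sum below is smallest when the first $2\nu_y$ weights equal $\pi$. Therefore
\begin{equation}\label{eq_pairs}
\begin{split}
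 \sum_{v\in S}q_{yv}\bigl(d(y,v)+c(v)\bigr)
 &\ge\pi\sum_{k=1}^{2\nu_y}\bigl(d(y,v_k)+c(v_k)\bigr)\\
 &\ge\pi\sum_{k=1}^{\nu_y}\bigl(d(v_{2k-1},v_{2k})+c(v_{2k-1})+c(v_{2k})\bigr).
\end{split}
\end{equation}
Let $F$ be the collection of all the pairs $\{v_{2k-1},v_{2k}\}$, for $y\in Y$ and $1\le k\le\nu_y$. These pairs correspond to edge-disjoint paths of length two in $G$. A repeated pair or a cycle in $F$ would give a closed walk in $G$ without repeated edges, which is impossible. So $F$ is a forest with $\sum_Y\nu_y$ edges, and \eqref{eq_count} follows from \eqref{eq_plan}. Finally, \eqref{eq_plan} and \eqref{eq_cost} give
\begin{equation*}
 W+2\pi\sum_{v\in S}\nu_vc(v)\ge\sum_{v\in S}\int_X\bigl(d(\cdot,v)+c(v)\bigr)\dif\mu_v+\sum_{y\in Y,\,v\in S}q_{yv}\bigl(d(y,v)+c(v)\bigr).
\end{equation*}
Together with \eqref{eq_pairs}, this yields \eqref{eq_forest}.
\end{proof}

\section{Optimality of the triangular lattice}\label{sec_hex}

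The lower bound of Theorem~\ref{thm_hex} will be deduced from its version for smooth maps.

\begin{proposition}\label{prop_hex}
If $E$ is regular and $\tau\in C^\infty(\bar E,\Sset^1)$, then
\begin{equation*}
 \int_E|\nabla_A\tau|+\frac\pi2P(E)\ge\hex\,|E| .
\end{equation*}
\end{proposition}

We use the theorem of Fejes T\'oth on sums of moments \cite{FejesToth,Gruber}: \emph{if $f:[0,+\infty)\to\R$ is nondecreasing, $K$ is a convex polygon with at most six sides and $Z\subset\R^2$ consists of $n$ points, then}
\begin{equation}\label{eq_FT}
 \int_Kf(\dist(x,Z))\dif x\ge n\int_{Q'}f(|x|)\dif x,
\end{equation}
\emph{where $Q'$ is a regular hexagon of area $|K|/n$ centred at the origin.} Proposition~\ref{prop_negative} extends its consequence for transport to integer weights of both signs.

\begin{lemma}\label{lem_torus}
Let $\T$ be a flat two-dimensional torus with its geodesic distance and its area measure. If \eqref{eq_dual} holds on $\T$, then $W\ge\hex\,|\T|$.
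\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop_negative} with $c=0$ and set $L=\sum_{\{v,w\}\in F}d(v,w)$. Then
\begin{equation}\label{eq_torus1}
 W\ge\int_\T d(x,S)\dif x+\pi L .
\end{equation}
By \eqref{eq_count}, $N\defeq|\T|/2\pi$ is an integer, and the graph $(S,F)$ has $\#S-\#F\le N$ components. Let $S_0\subset\T$ be a set of exactly $N$ points which contains a vertex, called the root, of each component.

In the plane, the set $D(v,t)\setminus D(w,t)$ lies in a strip of width $2t$ parallel to $v-w$. It meets every line in this direction in a set of length at most $|v-w|$, so its area is at most $2t|v-w|$. By projection, the same bound holds on $\T$. Adding the vertices of each tree one at a time, starting from the root, we get
\begin{equation*}
 |\{d(\cdot,S)<t\}|\le|\{d(\cdot,S_0)<t\}|+2tL .
\end{equation*}
Let $R$ be the circumradius of $Q$ and let $f(t)=\min\{t,R\}$. Integration over $t\in(0,R)$ gives
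\begin{equation}\label{eq_torus2}
 \int_\T f(d(x,S))\dif x\ge\int_\T f(d(x,S_0))\dif x-R^2L .
\end{equation}
We apply \eqref{eq_FT} to a large square $K$ and to the set of lifts of points of $S_0$ that lie within distance $R$ of $K$. As the square grows, $|K|/n\to2\pi$, and in the limit
\begin{equation}\label{eq_torus3}
 \fint_\T f(d(x,S_0))\dif x\ge\fint_Qf(|x|)\dif x=\hex .
\end{equation}
By \eqref{eq_torus1}, \eqref{eq_torus2} and \eqref{eq_torus3}, $W\ge\hex|\T|+(\pi-R^2)L$. It remains to note that $R^2=4\pi/(3\sqrt3)<\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_hex}]
We fill the complement of $E$ with a triangular lattice of vortices. Choose an integer $k$ such that $\bar E$ lies in the interior of $kQ$, and regard $E$ as a subset of $\T=\R^2/k\Lambda$. Let $\varepsilon>0$. By Proposition~\ref{prop_lattice} with $\ell=0$ and by averaging over translations, there are $\xi\in\R^2$ with $(\xi+\Lambda)\cap\partial E=\emptyset$ and a map $\sigma\in C^\infty(\R^2\setminus(\xi+\Lambda),\Sset^1)$ whose current $j'$ is periodic and satisfies
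\begin{equation}\label{eq_outside}
 \curl j'=1-2\pi\sum_{z\in\xi+\Lambda}\delta_z,\qquad
 \int_{\T\setminus E}|j'|\le(\hex+\varepsilon)\bigl(|\T|-|E|\bigr).
\end{equation}
Let $j$ be the current of $\tau$, let $J$ equal $j$ in $E$ and $j'$ in $\T\setminus E$, and let $Z$ be the finite set of singular points of $j'$ in $\T\setminus E$. For $\zeta\in C^\infty(\T)$, the Stokes formula on $E$ and on its complement gives
\begin{equation}\label{eq_stokes}
 \int_\T\zeta-2\pi\sum_{z\in Z}\zeta(z)=-\int_\T\nabla\zeta\wedge J+\int_{\partial E}\zeta\,(j-j')\cdot\mathbf t,
\end{equation}
where $\mathbf t$ is the positively oriented unit tangent to $\partial E$.

We treat the boundary term by averaging over the branch of the argument, as in \cite{DavilaIgnat}. For $\theta\in[0,2\pi)$, let $\psi_\theta:\partial E\to(-\pi,\pi]$ be the argument of $e^{i\theta}\tau\bar\sigma$. At each point of $\partial E$, the average of $|\psi_\theta|$ with respect to $\theta$ is $\pi/2$. By Sard's theorem we can therefore fix $\theta$ such that $-1$ is a regular value of $e^{i\theta}\tau\bar\sigma:\partial E\to\Sset^1$ and
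\begin{equation*}
 \int_{\partial E}|\psi_\theta|\le\frac\pi2P(E).
\end{equation*}
The function $\psi_\theta$ has finitely many jumps $[\psi_\theta](y)=\pm2\pi$, and elsewhere its tangential derivative is $(j-j')\cdot\mathbf t$. Thus
\begin{equation*}
 \int_{\partial E}\zeta\,(j-j')\cdot\mathbf t=-\int_{\partial E}\psi_\theta\,\nabla\zeta\cdot\mathbf t-\sum_y[\psi_\theta](y)\,\zeta(y).
\end{equation*}
We insert this into \eqref{eq_stokes} and approximate Lipschitz functions by convolution. It follows that \eqref{eq_dual} holds on $\T$, with $V$ consisting of $Z$ and of the jump points, and with $W=\int_\T|J|+\frac\pi2P(E)$. By Lemma~\ref{lem_torus} and \eqref{eq_outside},
\begin{equation*}
 \int_E|j|+\frac\pi2P(E)\ge\hex\,|E|-\varepsilon|\T| ,
\end{equation*}
and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm_hex}]
The maps that are smooth outside a finite set are dense in $W^{1,1}(E,\Sset^1)$ \cite{BethuelZheng,Bethuel}, so we may assume that $\tau$ is such a map. We apply Proposition~\ref{prop_hex} on the set of points of $E$ at distance more than $\delta$ from $\partial E$ and from the singular points in $E$. For small $\delta$ this set is regular, and its area and perimeter tend to those of $E$ as $\delta\to0$.
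\end{proof}

\section{Lower bound on the magnetic Cheeger constant}\label{sec_cheeger}

We now prove the following estimate. Applied to the inner parallel sets of $E$, it gives the lower bound in Theorem~\ref{thm_cheeger}.

\begin{proposition}\label{prop_cheeger}
If $E$ is regular and $\tau\in C^\infty(\bar E,\Sset^1)$, then
\begin{equation*}
 \int_E|\nabla_A\tau|+P(E)\ge\frac{2\sqrt2}3\,|E| .
\end{equation*}
\end{proposition}

The constant is the mean of $|x|$ over the disc of area $2\pi$ centred at the origin. In this respect the estimate is analogous to the Lieb--Narnhofer bound for jellium \cite{LiebNarnhofer}.

All the terms are additive over the components of $E$, so we assume that $E$ is connected. The components $(H_v)_{v\in V}$ of $\R^2\setminus E$, including the unbounded one, will be called \emph{holes}. Each hole is bounded by a single smooth Jordan curve, whose length we write as $2\pi r_v$. By the Steiner inequality for Jordan curves \cite{Nagy},
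\begin{equation}\label{eq_nagy}
 \bigl|\{x\notin H_v\,;\,\dist(x,H_v)<\rho\}\bigr|\le2\pi r_v\rho+\pi\rho^2\qquad\text{for every }\rho>0 .
\end{equation}
For $x,y\in\R^2$, let $d(x,y)$ be the minimum of $|x-y|$ and of all the sums
\begin{equation*}
 \dist(x,H_{v_1})+\dist(H_{v_1},H_{v_2})+\dots+\dist(H_{v_k},y).
\end{equation*}
After each hole $H_v$ is collapsed to a point, denoted by $v$, the function $d$ is a distance on $X=E\cup V$. This space is compact, since it is a continuous image of $\bar E$.

The next lemma bounds the area swept by balls of $X$ that start to grow at different times. Its bookkeeping of merging times is in the spirit of the vortex ball construction \cite{Jerrard,Sandier}.

\begin{lemma}\label{lem_steiner}
Let $S\subset V$ be nonempty, let $c:S\to[0,+\infty)$ be $1$-Lipschitz for $d$, and let $F'$ be a forest on $S$. Set
\begin{equation*}
 \zeta\defeq\min_{v\in S}\bigl(c(v)+d(\cdot,v)\bigr),\qquad
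 t_e\defeq\tfrac12\bigl(d(v,w)+c(v)+c(w)\bigr)\quad\text{for }e=\{v,w\}\in F'.
\end{equation*}
Then for every $t>0$,
\begin{equation*}
 |\{x\in E\,;\,\zeta(x)<t\}|\le\sum_{v\in V}2\pi r_v\,(t-\zeta(v))_++\pi\sum_{v\in S}(t-c(v))_+^2-\pi\sum_{e\in F'}(t-t_e)_+^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Since $c$ is $1$-Lipschitz, $\zeta=c$ on $S$. For $v\in V$, let
\begin{equation*}
 U_v\defeq\{x\in\R^2\,;\,\dist(x,H_v)<t-\zeta(v)\}.
\end{equation*}
For $x\in E$ we have $\zeta(x)=\min_{v\in V}(\zeta(v)+\dist(x,H_v))$. Hence $\bigcup_vU_v$ contains the set to be estimated, and it also contains every hole $H_v$ with $\zeta(v)<t$. For distinct $v,w\in V$, set
\begin{equation*}
 s_{vw}\defeq\tfrac12\bigl(\dist(H_v,H_w)+\zeta(v)+\zeta(w)\bigr)\ge\max\{\zeta(v),\zeta(w)\}.
\end{equation*}
A shortest segment from $H_v$ to $H_w$ contains a point at distance $s_{vw}-\zeta(v)$ from $H_v$ and $s_{vw}-\zeta(w)$ from $H_w$. The disc of radius $(t-s_{vw})_+$ around this point lies in $U_v\cap U_w$.

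Let $T$ be a spanning tree on $V$ of least total weight for the weights $s_{vw}$. As in Hunter's inequality \cite{Hunter}, we have
\begin{equation*}
 \mathbf 1_{\bigcup_vU_v}\le\sum_{v\in V}\mathbf 1_{U_v}-\sum_{\{v,w\}\in T}\mathbf 1_{U_v\cap U_w},
\end{equation*}
because a forest on a nonempty set has fewer edges than vertices. We subtract from both sides the indicator functions of the holes with $\zeta(v)<t$, integrate, and use \eqref{eq_nagy}. This gives
\begin{equation}\label{eq_hunter}
 |\{x\in E\,;\,\zeta(x)<t\}|\le\sum_{v\in V}2\pi r_v\,(t-\zeta(v))_++2\pi\int_0^t(t-s)\,N(s)\dif s,
\end{equation}
where
\begin{equation*}
 N(s)\defeq\#\{v\in V\,;\,\zeta(v)\le s\}-\#\{\{v,w\}\in T\,;\,s_{vw}\le s\}.
\end{equation*}
Let $G_s$ be the graph whose vertices are the $v$ with $\zeta(v)\le s$ and whose edges are all the pairs with $s_{vw}\le s$. By the minimality of $T$, the edges of $T$ that lie in $G_s$ span every component of $G_s$. So $N(s)$ is the number of these components.

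Observe that $v$ and $w$ belong to the same component of $G_s$ whenever
\begin{equation*}
 d(v,w)+\zeta(v)+\zeta(w)\le2s .
\end{equation*}
Indeed, $\zeta$ is $1$-Lipschitz, so any two consecutive holes $v',w'$ in a chain realizing $d(v,w)$ satisfy $s_{v'w'}\le s$. We apply this observation twice. First, each vertex $w$ of $G_s$ is connected to a vertex $v\in S$, namely one with $\zeta(w)=c(v)+d(v,w)$. Second, the endpoints of each $e\in F'$ with $t_e\le s$ are vertices of $G_s$ in the same component. Since $F'$ has no cycles,
\begin{equation*}
 N(s)\le\#\{v\in S\,;\,c(v)\le s\}-\#\{e\in F'\,;\,t_e\le s\}.
\end{equation*}
Inserting this into \eqref{eq_hunter} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_cheeger}]
If the unbounded hole has $r_v\le\sqrt2$, then the isoperimetric inequality gives $|E|\le\pi r_v^2\le P(E)/\sqrt2$, and there is nothing to prove. We assume the contrary.

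\smallskip
\emph{Step 1: the transport problem.} Let $j$ be the current of $\tau$ and let $W=\int_E|j|$. With the orientation of $\partial E$, write
\begin{equation*}
 \int_{\partial H_v}j\cdot\mathbf t=2\pi n_v-m_v,\qquad n_v\in\Z,\quad0\le m_v<2\pi .
\end{equation*}
If $H_v$ is bounded, the circulation of $A$ along $\partial H_v$ is $-|H_v|$ and that of $j-A$ belongs to $2\pi\Z$. Hence $m_v\equiv|H_v|$ modulo $2\pi$, and $m_v\le|H_v|\le\pi r_v^2$. For the unbounded hole, $m_v<2\pi<\pi r_v^2$. Thus, for every $v\in V$,
\begin{equation}\label{eq_mass}
 m_v\le\min\{\pi r_v^2,2\pi\}\le\sqrt2\,\pi r_v .
\end{equation}
Let $\mu$ be the sum of the area measure of $E$ and of $\sum_vm_v\delta_v$. A $1$-Lipschitz function $\zeta$ on $X$ defines a $1$-Lipschitz function on $\R^2$ which is constant on each hole. By the Stokes formula,
\begin{equation}\label{eq_stokes2}
 \int_X\zeta\dif\mu-2\pi\sum_{v\in V}n_v\zeta(v)=-\int_E\nabla\zeta\wedge j\le W .
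\end{equation}
We can therefore apply Proposition~\ref{prop_negative}, and we do so with
\begin{equation}\label{eq_c}
 c(v)\defeq\max_{w\in V}\bigl(\gamma_w-d(v,w)\bigr),\qquad\gamma_w\defeq\min\bigl\{\tfrac12r_w,\tfrac14\bigr\}.
\end{equation}
This function is $1$-Lipschitz, and $0<\gamma_v\le c(v)\le\frac14$. Let $S$, $(\nu_v)$ and $F$ be given by the proposition. As long as two different components of the forest contain vertices at distance at most $\frac12$, we join two such vertices by an edge. We end with a forest $F'\supset F$ on $S$ whose components are at mutual distance greater than $\frac12$. Define $\zeta$ and $t_e$ as in Lemma~\ref{lem_steiner}. Since $c$ is $1$-Lipschitz on $V$,
\begin{equation}\label{eq_delay}
 \zeta(v)\ge c(v)\ge\gamma_v\qquad\text{for every }v\in V .
\end{equation}

\smallskip
\emph{Step 2: reduction to a finite sum.} Set $\alpha=\sqrt2/3$ and, for $s\ge0$,
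\begin{gather*}
 g(s)\defeq\frac\pi3(\sqrt2-s)_+^3,\qquad\omega(s)\defeq g(s)+2\pi s-2\pi\alpha,\\
 \kappa_v(s)\defeq2\pi r_v\bigl(1-\tfrac12(\sqrt2-s)_+^2\bigr)-m_v(\alpha-s).
\end{gather*}
We have $\omega(0)=\omega'(0)=0$ and $0\le\omega''\le2\sqrt2\,\pi$. So $\omega$ is nondecreasing and $0\le\omega(s)\le\sqrt2\,\pi s^2$. The functions $\kappa_v$ are nondecreasing as well. Integrating Lemma~\ref{lem_steiner} over $t\in(0,\sqrt2)$ gives
\begin{equation*}
 \int_E\zeta\ge3\alpha|E|-\sum_{v\in V}\pi r_v(\sqrt2-\zeta(v))_+^2-\sum_{v\in S}g(c(v))+\sum_{e\in F'}g(t_e).
\end{equation*}
On the other hand, \eqref{eq_forest} and \eqref{eq_count} read
\begin{gather*}
 W\ge\int_E\zeta+\sum_{v\in V}m_v\zeta(v)-2\pi\sum_{v\in S}\nu_vc(v)+2\pi\sum_{e\in F}t_e,\\
 \alpha|E|=2\pi\alpha\Bigl(\sum_{v\in S}\nu_v-\#F\Bigr)-\alpha\sum_{v\in V}m_v .
\end{gather*}
We combine these three relations and use $\nu_v(\alpha-c(v))\ge\alpha-c(v)$, which holds because $c\le\frac14<\alpha$. We obtain
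\begin{equation}\label{eq_sum}
 W+P(E)-2\alpha|E|\ge\sum_{v\in V}\kappa_v(\zeta(v))-\sum_{v\in S}\omega(c(v))+\sum_{e\in F}\omega(t_e)+\sum_{e\in F'\setminus F}g(t_e).
\end{equation}

\smallskip
\emph{Step 3: the sum is nonnegative.} Let $v$ be an endpoint of an edge $e\in F'$. If $e\in F$, then $\omega(t_e)\ge\omega(c(v))$, since $t_e\ge c(v)$. If $e\in F'\setminus F$, then $t_e\le\frac12$, and
\begin{equation*}
 g(t_e)\ge g(\tfrac12)>\frac\pi4>\frac{\sqrt2\,\pi}{16}\ge\omega(c(v)).
\end{equation*}
Choose a root in each component of $F'$, and let $S_0$ be the set of roots. Assign to each edge its endpoint farther from the root; this is a bijection from $F'$ onto $S\setminus S_0$. By \eqref{eq_delay} and \eqref{eq_sum},
\begin{equation*}
 W+P(E)-2\alpha|E|\ge\sum_{w\in V}\kappa_w(\gamma_w)-\sum_{v\in S_0}\omega(c(v)).
\end{equation*}
For $v\in S_0$, choose $w$ attaining the maximum in \eqref{eq_c}. Then $c(v)\le\gamma_w$ and $d(v,w)<\frac14$. Distinct roots are at distance greater than $\frac12$, so they give distinct holes $w$. It is therefore enough to show that
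\begin{equation*}
 \kappa_w(\gamma_w)\ge\sqrt2\,\pi\gamma_w^2\qquad\text{for every }w\in V .
\end{equation*}
For $0\le\gamma\le\frac14$ we have $1-\frac12(\sqrt2-\gamma)^2\ge\frac54\gamma$. If $r_w\le\frac12$, then $r_w=2\gamma_w$, and \eqref{eq_mass} gives
\begin{equation*}
 \kappa_w(\gamma_w)\ge(5-4\alpha)\pi\gamma_w^2\ge3\pi\gamma_w^2 .
\end{equation*}
If $r_w\ge\frac12$, then $\gamma_w=\frac14$, and \eqref{eq_mass} gives
\begin{equation*}
 \kappa_w(\gamma_w)\ge\pi r_w\Bigl(\frac58-\frac23+\frac{\sqrt2}4\Bigr)\ge\frac{3\pi}{20}\ge\frac{\sqrt2\,\pi}{16}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Nearly optimal sets have many holes. Suppose that $\partial E$ consists of $n$ curves. Taking $\zeta=\dist(\cdot,\R^2\setminus E)$ in \eqref{eq_stokes2} and integrating \eqref{eq_nagy} over $\rho\in(0,\sqrt2)$, we find
\begin{equation*}
 \iota_A(E)+P(E)\ge\sqrt2\,|E|-\frac{2\sqrt2}3\,\pi n .
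\end{equation*}
Hence a regular set with $\iota_A(E)+P(E)\le\hex|E|$ has at least $0.99$ boundary curves per flux quantum $2\pi$.
\end{remark}

We pass from sets to functions by the coarea argument of \cite{LLPP}.

\begin{proof}[Proof of Corollary~\ref{cor_p}]
Let $u\in C_c^\infty(\R^2,\Cset)$. On $\{u\ne0\}$, the current $j$ of $u/|u|$ satisfies
\begin{equation}\label{eq_polar}
 |\nabla_Au|^2=\bigl|\nabla|u|\bigr|^2+|u|^2|j|^2 .
\end{equation}
By Sard's theorem, the set $\{|u|^p>t\}$ is regular or empty for almost every $t>0$. We apply the definition of $h(A)$ to these sets and integrate in $t$. The coarea formula and the inequalities of Cauchy--Schwarz and H\"older give
\begin{equation*}
 h(A)\int_{\R^2}|u|^p\le\int_{\{u\ne0\}}|u|^{p-1}\bigl(p\bigl|\nabla|u|\bigr|+|u||j|\bigr)\le\sqrt{1+p^2}\,\|u\|_{L^p}^{p-1}\|\nabla_Au\|_{L^p}.
\end{equation*}
The lower bounds now follow from Theorem~\ref{thm_cheeger}. To see that $\lambda_1(A)\le h(A)$, take a regular set $E$ and $\tau\in C^\infty(E,\Sset^1)$. Test with $\chi_k\tau$, where $\chi_k\in C_c^\infty(E,[0,1])$, $\chi_k\to1$ in $E$ and $\int|\nabla\chi_k|\to P(E)$.
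\end{proof}

\section{Non-constant magnetic fields}\label{sec_pinched}

This last section contains the proof of Theorem~\ref{thm_pinched}. With $b=1$ and $\beta=r^{-2}$, assertion (ii) takes the following form. Throughout the section, $C$ denotes constants that depend only on $p$.

\begin{proposition}\label{prop_pinched}
Let $1\le p<2$ and $0<r\le1$, and define $\ell\in[r,1]$ by $\ell^{2+p}=r^{2-p}$. If $1\le B\le r^{-2}$, then $\lambda_p(A)\ge\ell^p/C$. Moreover, there is a smooth field with $1\le B\le r^{-2}$ for which $\lambda_p(A)\le C\ell^p$.
\end{proposition}

We write $\Phi(x,\rho)$ for the flux of $B$ through $D(x,\rho)$. The following estimate comes from parallel transport around circles; parallelograms are used in the same way in \cite[\S5]{NVS}.

\begin{lemma}\label{lem_loop}
If $B\ge0$ and $\Phi(x,2\rho)\le\pi$, then for every $u\in C^\infty(\R^2,\Cset)$,
\begin{equation*}
 \Phi(x,\rho)\fint_{D(x,2\rho)}|u|\le C\rho\fint_{D(x,2\rho)}|\nabla_Au| .
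\end{equation*}
\end{lemma}

\begin{proof}
Let $\rho<s<2\rho$, and let $\gamma$ parametrize the circle $\partial D(x,s)$, starting from a point $y$. The derivative of $t\mapsto\exp\bigl(i\int_0^tA(\gamma)\cdot\gamma'\bigr)\,u(\gamma(t))$ has modulus $|\nabla_Au(\gamma)\cdot\gamma'|$. After one turn, the Stokes formula gives
\begin{equation*}
 \frac2\pi\,\Phi(x,\rho)\,|u(y)|\le\bigl|e^{i\Phi(x,s)}-1\bigr|\,|u(y)|\le\int_{\partial D(x,s)}|\nabla_Au| .
\end{equation*}
Integration in $y$ and $s$ proves the estimate with the mean of $|u|$ over the annulus $D(x,2\rho)\setminus D(x,\rho)$ on the left. By the Poincar\'e inequality and the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$, this mean differs from the mean over $D(x,2\rho)$ by at most $C\rho\fint_{D(x,2\rho)}|\nabla_Au|$. Since $\Phi(x,\rho)\le\pi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_pinched}]
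\emph{Lower bound.} Let $u\in C_c^\infty(\R^2,\Cset)$, $x_0\in\R^2$ and $\rho_k=2^{-k}\ell$. We construct points $x_1,x_2,\dotsc$ as follows. If $\Phi(x_k,2\rho_k)\le\pi$, we stop. Otherwise we cover $D(x_k,2\rho_k)$ by a universally bounded number of discs of radius $\rho_{k+1}$ centred in it, and we select a centre $x_{k+1}$ with $\Phi(x_{k+1},\rho_{k+1})\ge1/C$. Since $B\le r^{-2}$, the second alternative requires $\rho_k>r/2$. The construction thus stops at an index $n$ with $\rho_n\ge r/4$.

The discs $D_k\defeq D(x_k,4\rho_k)$ are nested. Set $G\defeq\|\nabla_Au\|_{L^p(D_0)}$. By the Poincar\'e, diamagnetic and H\"older inequalities, the means of $|u|$ over $D_k$ and $D_{k+1}$ differ by at most $C\rho_k^{1-2/p}G$. Likewise, the means over $D_n$ and $D(x_n,2\rho_n)$ differ by at most $C\rho_n^{1-2/p}G$. As $p<2$, the sum of these errors is at most $C\rho_n^{1-2/p}G$. With Lemma~\ref{lem_loop}, we obtain
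\begin{equation*}
 \fint_{D_0}|u|\le\frac{C\rho_n^{1-2/p}}{\Phi(x_n,\rho_n)}\,G .
\end{equation*}
If $n=0$, then $\rho_n=\ell$ and $\Phi(x_n,\rho_n)\ge\pi\ell^2$. If $n\ge1$, then $\Phi(x_n,\rho_n)\ge1/C$ and $\rho_n^{1-2/p}\le Cr^{1-2/p}=C\ell^{-1-2/p}$. In both cases $\fint_{D_0}|u|\le C\ell^{-1-2/p}G$. The Poincar\'e inequality in $L^p(D_0)$ then yields
\begin{equation*}
 \|u\|_{L^p(D_0)}\le C(\ell+\ell^{-1})\,G\le C\ell^{-1}\|\nabla_Au\|_{L^p(D_0)} .
\end{equation*}
We raise this to the power $p$ and integrate over $x_0\in\R^2$.

\smallskip
\emph{Upper bound.} If $r\ge1/27$, the constant field $B\equiv1$ will do. Otherwise $r/\ell\le r^{2/3}<1/9$. Fix $\eta\in C_c^\infty(D(0,3))$ with $0\le\eta\le1/(4\pi)$ and $\int\eta=1$, and set $\eta_r=r^{-2}\eta(\cdot/r)$. We add to the constant field thin flux tubes, so that each square of side $\ell$ carries exactly one flux quantum:
\begin{equation*}
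 B\defeq1+(2\pi-\ell^2)\sum_{z\in\ell\Z^2}\eta_r(\cdot-z).
\end{equation*}
The tubes are disjoint, so $1\le B\le1+r^{-2}/2\le r^{-2}$. The field $B$ is the sum of the $\ell\Z^2$-translates of
\begin{equation*}
 f\defeq\mathbf 1_{[-\ell/2,\ell/2]^2}*\eta_r+(2\pi-\ell^2)\eta_r,
\end{equation*}
and $\int f=2\pi$. The vector field of Lemma~\ref{lem_radial} satisfies
\begin{equation*}
 |j_{f,0}(x)|\le\frac C{|x|}\bigl(\ell^2\,\mathbf 1_{D(0,2\ell)}(x)+\mathbf 1_{D(0,3r)}(x)\bigr),
 \qquad\int_{\R^2}|j_{f,0}|^p\le C(\ell^{2+p}+r^{2-p}).
\end{equation*}
Let $j$ be the sum of the $\ell\Z^2$-translates of $j_{f,0}$. Their supports have bounded overlap, so the mean of $|j|^p$ over a period cell is at most $C\ell^p$. If $A$ is a smooth potential of $B$, then $\curl(j-A)=-2\pi\sum_z\delta_z$. Hence $j$ is the current of a map $\sigma\in W^{1,p}_{\mathrm{loc}}(\R^2,\Sset^1)$. By mollification, compactly supported $W^{1,p}$ functions are admissible in the definition of $\lambda_p(A)$. We test with $\chi(\cdot/L)\,\sigma$, where $\chi\in C_c^\infty(\R^2)\setminus\{0\}$, and let $L\to+\infty$. This gives $\lambda_p(A)\le C\ell^p$.
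\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pinched}]
Assertion (ii) follows from Proposition~\ref{prop_pinched} by scaling. For (i), let $u\in C_c^\infty(\R^2,\Cset)$ and let $j$ be the current of $u/|u|$. For almost every $t>0$, the Stokes formula gives $\int_{\{|u|^p>t\}}B\le\int_{\{|u|^p=t\}}|j|$. We integrate in $t$ and use the coarea formula, \eqref{eq_polar} and H\"older's inequality:
\begin{equation*}
 b\int_{\R^2}|u|^p\le p\int_{\{u\ne0\}}|u|^{p-1}\bigl|\nabla|u|\bigr|\,|j|
 \le\frac p2\int_{\{u\ne0\}}|u|^{p-2}|\nabla_Au|^2
 \le\frac p2\,\|u\|_{L^p}^{p-2}\|\nabla_Au\|_{L^p}^2 .\qedhere
\end{equation*}
\end{proof}

\end{document}
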